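\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\kk{\mathrm{k}}
\newcommand\HH{\operatorname{HH}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\val{\operatorname{val}}

\title[Hochschild cohomology of monomial algebras]{Transcendence and undecidability in the\\ Hochschild cohomology of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give negative answers to the rationality problem and to the comparison problem for the Hochschild cohomology of finite dimensional monomial algebras.

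First, we exhibit a monomial algebra whose Hochschild cohomology counts binary necklaces, over every field. Its Poincar\'e series is transcendental, and is not even D-finite. Second, we show that the solution spaces of arbitrary linear recurrences along cyclic words occur, up to duality, as direct summands of the Hochschild cohomology of monomial algebras. It follows that in characteristic zero no algorithm decides whether two monomial algebras have Hochschild cohomology groups of the same dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. A {\sl monomial algebra} is a finite dimensional quotient $A=\kk Q/I$ of the path algebra of a finite quiver by an ideal generated by paths of length at least two. Its Hochschild cohomology groups are $\HH^n(A)=\Ext^n_{A^e}(A,A)$, and we put
\[
H_A(t)=\sum_{n\ge0}\dim_\kk\HH^n(A)\,t^n .
\]

The minimal resolutions of the simple $A$-modules are governed by a finite automaton. Hence the generating function of the dimensions of $\Ext^n_A(S,S')$ is rational for all simple modules $S$ and $S'$, and it can be computed from the relations. The same automaton governs the minimal resolution of $A$ as a bimodule. This leads to two basic problems about the additive structure of $\HH^*(A)$.
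\begin{enumerate}[1.]
\item {\sl Rationality.} Is $H_A(t)$ always a rational function?
\item {\sl Comparison.} Is there an algorithm that decides, for two monomial algebras $A$ and $A'$, whether $H_A(t)=H_{A'}(t)$?
\end{enumerate}
Both would have a positive answer if the known counting formulas for special classes extended to an effective formula of the same kind for all monomial algebras. We show that both answers are negative.

\subsection{Known results}

The rationality of the Hilbert series and of the Poincar\'e--Betti series for monomial relations goes back to Govorov \cite{Go} and Backelin \cite{Bac}. The underlying resolutions were described by Green, Happel and Zacharia \cite{GHZ} and by Anick \cite{An2}. For general relations, Anick \cite{An1} showed that the Poincar\'e--Betti series can be irrational.

Bardzell \cite{Ba} constructed the minimal bimodule resolution of a monomial algebra. So each single group $\HH^n(A)$ is computable, and the difficulty is to describe all degrees at once. This was done by Cibils \cite{Ci} for radical square zero algebras, by Locateli \cite{Lo} and by Xu, Han and Jiang \cite{XHJ} for truncated quiver algebras, and by Redondo and Rom\'an \cite{RR} for quadratic string algebras. The answers are expressed by counting pairs of parallel paths. For example, if $A$ has radical square zero and $Q$ is connected and not an oriented cycle, then for $n\ge2$ the dimension of $\HH^n(A)$ is the number of pairs formed by a path of length $n$ and a parallel arrow, minus the number of closed paths of length $n-1$. Thus $H_A(t)$ is rational in that case.

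There are also general finiteness theorems. Green, Snashall and Solberg \cite{GSS} proved that $\HH^*(A)$ modulo nilpotence is finitely generated for every monomial algebra. Dotsenko, G\'elinas and Tamaroff \cite{DGT} proved that $\HH^*(A)$ itself is finitely generated if $A$ is Gorenstein, and then $H_A(t)$ is again rational.

Cyclic words are familiar in the Hochschild and cyclic {\sl homology} of monomial algebras \cite{IZ,Sk1}. In cohomology they behave differently, because a class running around a cycle tends to be obstructed at each vertex where another path branches off. We know of no earlier monomial algebra with irrational $H_A(t)$. We do not attribute the two problems above to a particular author.

\subsection{Main results}

Our first construction removes the obstruction at the branching vertices. The relations are arranged so that the first vertex of a cochain already depends on the branch that is about to be taken, and dually for its last vertex. The following is a special case of Theorem \ref{thm:necklace} and Corollary \ref{cor:trans}.

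\begin{thm}
There is a monomial algebra $A$, with $37$ vertices, $38$ arrows and $22$ relations, such that over every field
\[
\dim\HH^{6m+1}(A)=\dim\HH^{6m+2}(A)=\frac1m\sum_{d\mid m}\varphi(d)\,2^{m/d}\qquad(m\ge1),
\]
and $\HH^n(A)=0$ for all other $n\ge4$. The series $H_A(t)$ is not D-finite. In particular it is transcendental.
\end{thm}

Here $\varphi$ is Euler's function, and a series is D-finite if it satisfies a nonzero linear differential equation with polynomial coefficients.

Our second construction encodes linear algebra. Let $\Sigma$ be a finite alphabet and let $\sigma(x_1x_2\dots x_n)=x_2\dots x_nx_1$ be the rotation of words. A {\sl cyclic linear system} over $\Sigma$ consists of integer matrices $S_c$ and $T_c$, $c\in\Sigma$, all of the same size $e\times d$. Its solution spaces are
\begin{equation}\label{eq:V}
V_n=\{v:\Sigma^n\to\kk^d\ :\ T_{x_1}v(x)=S_{x_2}v(\sigma x)\text{ for all }x\in\Sigma^n\},\qquad n\ge2 .
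\end{equation}
The next result combines Theorem \ref{thm:universal} and Proposition \ref{prop:difference}.

\begin{thm}
From any cyclic linear system one can construct a monomial algebra $A$, with all relations of length $8$, such that the dual of $V_{8k-1}$ is a direct summand of $\HH^{2k+2}(A)$ for all $k\ge1$. One can also construct monomial algebras $A'$ and $A''$ with
\[
\dim\HH^n(A')-\dim\HH^n(A'')=\dim V_{8k-1}
\]
whenever $n\ge4$ and $n\in\{2k+1,2k+2\}$.
\end{thm}

In \S\ref{sec:applications} we deduce the answer to the comparison problem.

\begin{thm}
Let $\kk$ have characteristic zero. There is no algorithm that decides, given the quivers and relations of two monomial algebras, whether their Hochschild cohomologies are isomorphic as graded vector spaces.
\end{thm}

We also obtain a single quiver with monomial relations for which the series $H_A(t)$ in characteristic $p$ differs from the series in characteristic zero for every prime $p$.

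\section{Preliminaries}\label{sec:prelim}

\subsection{Chains}

Paths are composed from left to right. A path $\gamma$ has length $|\gamma|$, source $o(\gamma)$ and target $t(\gamma)$, and two paths are {\sl parallel} if they have the same source and the same target. For a monomial algebra $A=\kk Q/I$, the {\sl relations} are the minimal paths in $I$. The paths containing no relation are called {\sl nonzero}, and they form a basis of $A$.

Fix a finite or infinite path and number its vertices by consecutive integers. We write $[x,y]$ for the subpath from $x$ to $y$. Let $f(x)$ be the least $y$ with $[x,y]\in I$, and let $f(x)=\infty$ if there is no such $y$. Given a vertex $x_0$, put
\begin{equation}\label{eq:chain}
x_1=x_0+1,\qquad x_{j+2}=f(x_j)\quad(j\ge0).
\end{equation}

\begin{definition}
For $n\ge1$, the subpath $[x_0,x_n]$ is an {\sl $n$-chain} if
\[
x_0<x_1<\dots<x_n<x_{n+1},
\]
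where $x_{n+1}=\infty$ is allowed. The $0$-chains are the vertices.
\end{definition}

The last inequality says that $[x_{n-1},x_n]$ is nonzero. Hence being an $n$-chain depends only on the path $[x_0,x_n]$, and not on the ambient path. The $1$-chains are the arrows and the $2$-chains are the relations. Up to a shift of the index these are Anick's chains \cite{An2}, and they are Bardzell's associated paths \cite{Ba}.

\subsection{Bardzell's complex}

We use the following result of \cite{Ba} (see also \cite{Sk2}). For an $A$-bimodule $M$, the groups $H^n(A,M)=\Ext^n_{A^e}(A,M)$ are the cohomology of a complex $(C^*(A,M),\delta)$. An element of $C^n(A,M)$ is a function $\psi$ that assigns to each $n$-chain $\gamma$ an element of $o(\gamma)\,M\,t(\gamma)$. For $\psi\in C^{n-1}(A,M)$ and an $n$-chain $\gamma$,
\begin{equation}\label{eq:delta}
(\delta\psi)(\gamma)=
\begin{cases}
\displaystyle\sum_{\gamma=a\gamma'b}a\,\psi(\gamma')\,b,&\text{if $n$ is even};\\[5mm]
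a\,\psi(\gamma')-\psi(\gamma'')\,b,&\text{if $n$ is odd}.
\end{cases}
\end{equation}
In the first line the sum is over all occurrences of $(n-1)$-chains $\gamma'$ in $\gamma$. In the second line $\gamma=a\gamma'=\gamma''b$, where $\gamma'$ and $\gamma''$ are the unique $(n-1)$-chains at the two ends of $\gamma$.

We write $C^n=C^n(A,A)$. It has a basis of {\sl pairs} $(\gamma,p)$, where $\gamma$ is an $n$-chain and $p$ is a nonzero path parallel to $\gamma$. The pair stands for the function sending $\gamma$ to $p$ and all other chains to $0$.

Let $n$ be even. A pair $(\gamma',p')$ in $C^{n-1}$ is a {\sl face} of a pair $(\gamma,p)$ in $C^n$ if
\[
\gamma=a\gamma'b\quad\text{and}\quad p=ap'b
\]
for some paths $a$ and $b$. By \eqref{eq:delta}, the coefficient of $(\gamma,p)$ in $\delta\psi$ is the sum of the coefficients of its faces in $\psi$, with one term for each choice of $(a,b)$.

\section{Algebras that count necklaces}\label{sec:necklace}

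\subsection{The algebras $A_\Delta$}

Let $\Delta$ be a finite quiver in which every vertex has one or two incoming arrows and one or two outgoing arrows. Give each arrow $e$ two labels $c(e),c'(e)\in\{0,1\}$, so that $c$ distinguishes arrows with the same source and $c'$ distinguishes arrows with the same target.

We build a quiver $Q$ as follows. Each vertex of $\Delta$ is replaced by a path of length $10$, called its {\sl trunk}, whose vertices have positions $0,\dots,10$. Each arrow $e$ is replaced by a path of length $14$, called its {\sl arm}, which goes from the last vertex of the trunk of $o(e)$ to the first vertex of the trunk of $t(e)$. The inner vertices of an arm have positions $11,\dots,23$. Thus every arrow of $Q$ raises the position by one modulo $24$.

On each trunk we impose the relations $[1,8]$ and $[2,9]$. For each arrow $e$, consider the path formed by the trunk of $o(e)$, the arm of $e$ and the trunk of $t(e)$, with its vertices numbered $0,\dots,34$. Writing $c=c(e)$ and $c'=c'(e)$, we impose on it the ten relations
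\begin{equation}\label{eq:relations}
\begin{array}{lllll}
{}[5+c,12],&[10-c,16],&[13,20],&[17,23+c'],&[21,28-c'],\\[1mm]
{}[6+c,13],&[11-c,17],&[14,21],&[18,24+c'],&[22,29-c'].
\end{array}
\end{equation}
Each of them contains an arrow of the arm of $e$. Let $A_\Delta$ be the resulting algebra.

A closed path $w=e_0\dots e_{m-1}$ of $\Delta$ has the rotation $\sigma w=e_1\dots e_{m-1}e_0$. Let $N_\Delta(m)$ be the number of $\sigma$-orbits of closed paths of length $m$.

\begin{theorem}\label{thm:necklace}
Over every field,
\[
\dim\HH^{6m+1}(A_\Delta)=\dim\HH^{6m+2}(A_\Delta)=N_\Delta(m)\qquad\text{for all }m\ge1,
\]
and $\HH^n(A_\Delta)=0$ for all other $n\ge4$.
\end{theorem}

The rest of this section contains the proof.

\subsection{The long chains}

Every path of $Q$ lies on a two-sided infinite path, which we call a {\sl line}. A line is given by an infinite path $(e_r)_{r\in\Z}$ of $\Delta$. We number its vertices so that the arm of $e_r$ is $[24r+10,24r+24]$. On the line we mark vertices $g_i$ and $s_i$, $i\in\Z$, as follows.
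\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
g_{6r+j}-24r&2&6+c(e_r)&11-c(e_r)&14&18&22\\
s_{6r+j}-24r&c'(e_{r-1})-1&4-c'(e_{r-1})&8&12&16&20
\end{array}
\]
Then
\begin{equation}\label{eq:order}
g_i\in\{4i+2,4i+3\},\qquad s_i\in\{4i-1,4i\},\qquad s_i+1<g_i<s_{i+1}.
\end{equation}
By \eqref{eq:relations}, the relations lying on the line are exactly
\[
[g_i-1,\,s_{i+2}]\quad\text{and}\quad[g_i,\,s_{i+2}+1],\qquad i\in\Z .
\]
In particular none of them contains another, and
\begin{equation}\label{eq:f}
f(x)=s_{i+2}\quad\text{for }g_{i-1}<x<g_i,\qquad f(g_i)=s_{i+2}+1 .
\end{equation}
It follows from \eqref{eq:order} and \eqref{eq:f} that every nonzero path has length at most $8$. So $A_\Delta$ is finite dimensional.

\begin{lemma}\label{lem:long}
For $n\ge4$, the $n$-chains on a line are the paths $[g_i,s_{i+n}]$, $i\in\Z$.
\end{lemma}

\begin{proof}
An $n$-chain begins with a relation, so it starts at some $g_i-1$ or $g_i$. By \eqref{eq:order} and \eqref{eq:f} we have $f(s_j)=f(s_j+1)=s_{j+2}$ and $f(g_j+1)=s_{j+3}$ for all $j$. If $x_0=g_i-1$, the sequence \eqref{eq:chain} is
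\[
g_i-1,\ g_i,\ s_{i+2},\ s_{i+2}+1,\ s_{i+4},\ s_{i+4},\ \dots
\]
Here $x_4=x_5$, so there is no $n$-chain with $n\ge4$. If $x_0=g_i$, it is
\[
g_i,\ g_i+1,\ s_{i+2}+1,\ s_{i+3},\ s_{i+4},\ s_{i+5},\ \dots
\]
This sequence is strictly increasing, and $x_n=s_{i+n}$ for $n\ge3$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $n\ge4$ and let $(\gamma,p)$ be a pair in $C^n$. Then $n=6m+1$ or $n=6m+2$ for some $m\ge1$, and $|\gamma|-|p|=24m$.
\end{lemma}

\begin{proof}
Write $\gamma=[g_i,s_{i+n}]$. Then $|\gamma|=4n-2-\theta$, where $\theta$ is the number of equalities that hold among $g_i=4i+3$ and $s_{i+n}=4(i+n)-1$. The first can hold only if $i\equiv1,2\pmod6$, and the second only if $i+n\equiv0,1\pmod6$.

Parallel paths have the same length modulo $24$. Hence $|p|=4(n-6m)-2-\theta$ for some integer $m$. Since $0\le|p|\le8$, either $n-6m\in\{1,2\}$, or $n-6m=3$ and $\theta=2$. The last case is excluded by the two congruences above. Finally $m\ge1$ because $n\ge4$.
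\end{proof}

Thus $\HH^n(A_\Delta)=0$ for $n\ge4$ with $n\not\equiv1,2\pmod6$. The groups $\HH^{6m+1}$ and $\HH^{6m+2}$ are the kernel and the cokernel of
\[
\delta:C^{6m+1}\longrightarrow C^{6m+2}.
\]

\subsection{The pairs}

Fix $m\ge1$. After renumbering the line, we may assume that a chain starts at $g_j$ with $0\le j\le5$. The chain then meets the arms of $e_0,\dots,e_{m-1}$, and possibly that of $e_m$. It has at most one parallel path $p$ of the length prescribed by Lemma \ref{lem:vanish}. The following table gives the first and last positions of $p$.
\[
\begin{array}{c|c|c|c}
j&\text{start}&\text{end, for }n=6m+1&\text{end, for }n=6m+2\\ \hline
0&2&4-c'(e_{m-1})&8\\
1&6+c(e_0)&8&12\\
2&11-c(e_0)&12&16\\
3&14&16&20\\
4&18&20&23+c'(e_m)\\
5&22&23+c'(e_m)&28-c'(e_m)
\end{array}
\]

Suppose first that the line has period $m$, and let $w=e_0\dots e_{m-1}$. Then $p$ is $[g_j,s_{j+1}]$ or $[g_j,s_{j+2}]$, and it is nonzero by \eqref{eq:f}. We denote the resulting pairs by
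\[
B_j(w)\in C^{6m+1},\qquad D_j(w)\in C^{6m+2}\qquad(0\le j\le5).
\]
They are distinct for distinct $(j,w)$.

We now list the remaining pairs. If $p$ lies in a trunk, then the parallelism says that $e_0\dots e_{m-1}$ is closed. If both ends of $p$ are inner vertices of an arm, it says that $e_m=e_0$. In both situations we get one of the pairs above. So we only have to examine the cases in which $e_m\ne e_0$ and these two arrows share a source or a target.

\medskip
\noindent{\sl Common source.} The start of $p$ must be in the trunk and its end in the arm of $e_m$.
\begin{enumerate}[$\bullet$]
\item Let $n=6m+1$ and $j=2$. The start is in the trunk exactly when $c(e_0)=1$. Then $p=[10,12]$ is nonzero, and we call the pair $B'_2(w)$.
\item Let $n=6m+2$ and $j=1$. The path $p=[6+c(e_0),12]$ contains the relation $[5+c(e_m),12]$ if $c(e_0)=0$ and $c(e_m)=1$. It is nonzero if $c(e_0)=1$ and $c(e_m)=0$, and then we call the pair $D'_1(w)$.
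\item Let $n=6m+2$ and $j=2$. We need $c(e_0)=1$, hence $c(e_m)=0$. Then $p=[10,16]$ is a relation, so there is no pair.
\end{enumerate}
Here $w=e_0\dots e_{m-1}$. Both $B_2'(w)$ and $D_1'(w)$ are indexed by the closed paths $w$ whose first arrow has $c=1$ and shares its source with another arrow.

\medskip
\noindent{\sl Common target.} The start of $p$ must be in the arm of $e_0$ and its end in the next trunk.
\begin{enumerate}[$\bullet$]
\item Let $n=6m+1$ and $j=5$. The end is in the trunk exactly when $c'(e_m)=1$. Then $p=[22,24]$ is nonzero, and we call the pair $B'_5(w)$.
\item Let $n=6m+2$ and $j=5$. The path $p=[22,28-c'(e_m)]$ contains the relation $[22,29-c'(e_0)]$ if $c'(e_m)=0$ and $c'(e_0)=1$. It is nonzero if $c'(e_m)=1$ and $c'(e_0)=0$, and then we call the pair $D'_5(w)$.
\item Let $n=6m+2$ and $j=4$. We need $c'(e_m)=1$, hence $c'(e_0)=0$. Then $p=[18,24]$ is a relation, so there is no pair.
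\end{enumerate}
This time $w=e_1\dots e_m$. Both $B_5'(w)$ and $D_5'(w)$ are indexed by the closed paths $w$ whose last arrow has $c'=1$ and shares its target with another arrow.

In particular,
\begin{equation}\label{eq:square}
\dim C^{6m+1}=\dim C^{6m+2}.
\end{equation}

\subsection{The differential}

By Lemma \ref{lem:long}, a $(6m+2)$-chain starting at $g_j$ contains exactly two $(6m+1)$-chains, which start at $g_j$ and at $g_{j+1}$. For each of the pairs listed above, both of them give a face. Indeed, for $D_j(w)$ the path $p$ is an initial and a final subpath of the chain. For $D_1'(w)$ the chain and $p$ share the initial part $[7,10]$ and the final part $[8,12]$. For $D_5'(w)$ they share the initial part $[22,26]$ and the final part $[24,27]$.

Let $\psi\in C^{6m+1}$ have coefficients $b_j(w)$, $b'_2(w)$ and $b'_5(w)$. The coefficients of $\delta\psi$ are then
\[
\begin{array}{lll}
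b_j(w)+b_{j+1}(w)&\text{at }D_j(w),&0\le j\le4,\\[1mm]
b_5(w)+b_0(\sigma w)&\text{at }D_5(w),\\[1mm]
b_1(w)+b'_2(w)&\text{at }D'_1(w),\\[1mm]
b'_5(w)+b_0(w)&\text{at }D'_5(w).
\end{array}
\]
In the system $\delta\psi=0$, the last two lines determine the primed coefficients and impose nothing else. The first line gives $b_j(w)=(-1)^jb_0(w)$, and the second then reads $b_0(\sigma w)=b_0(w)$. So $\ker\delta$ is the space of $\sigma$-invariant functions on closed paths of length $m$, which has dimension $N_\Delta(m)$. By \eqref{eq:square} the cokernel has the same dimension. This proves Theorem \ref{thm:necklace}.\qed

\section{Algebras that solve linear systems}\label{sec:systems}

In this section we fix a cyclic linear system $(S_c,T_c)_{c\in\Sigma}$ of size $e\times d$. We write $S_c^a$ and $T_c^a$ for the $a$-th columns of $S_c$ and $T_c$.

\subsection{The quiver}

Start with a vertex $*$ having one loop for each letter of $\Sigma$. Add arrows $\alpha_0,\alpha_1$ ending at $*$ and arrows $\beta_0,\dots,\beta_e$ starting at $*$. The other ends of these arrows are new and distinct.

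Consider the complete bipartite graph on $\{\alpha_0,\alpha_1\}$ and $\{\beta_0,\dots,\beta_e\}$. The {\sl value} of a walk in this graph is the formal sum of its steps, where a step from $\alpha_i$ to $\beta_j$ counts as $+\alpha_i\beta_j$ and a step from $\beta_j$ to $\alpha_i$ counts as $-\alpha_i\beta_j$. For $1\le b\le e$, the closed walk $\alpha_0,\beta_0,\alpha_1,\beta_b,\alpha_0$ has value
\[
\omega_b=\alpha_0\beta_0-\alpha_1\beta_0+\alpha_1\beta_b-\alpha_0\beta_b .
\]
The $\omega_b$ are linearly independent over every field. For a vector $m=(m_b)$ put $\omega(m)=\sum m_b\omega_b$. If $m\in\Z^e$, then $\omega(m)$ is the value of a closed walk of positive length based at $\alpha_0$, and also of one based at $\beta_0$.

For each $c\in\Sigma$ and $1\le a\le d$, choose such a walk $W$ based at $\alpha_0$ with value $\omega(S_c^a)$, and such a walk $W'$ based at $\beta_0$ with value $-\omega(T_c^a)$. Form the closed walk
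\[
W,\qquad\alpha_0\to\beta_0,\qquad W',\qquad\beta_0\to\alpha_0 .
\]
Let $G_{c,a}$ be the polygon whose edges are the steps of this closed walk. Its vertices, which we call {\sl nodes}, are alternately {\sl left} nodes labelled by some $\alpha_i$ and {\sl right} nodes labelled by some $\beta_j$. Different nodes may have the same label, and different polygons are disjoint.

An edge $E$ of $G_{c,a}$ has type I if it comes from $W$, type II if it comes from $W'$, and type III if it is one of the two remaining steps. We put $\varepsilon(E)=1$ if the step goes from a left node to a right node, and $\varepsilon(E)=-1$ otherwise. These signs alternate around the polygon. We call $c$ the {\sl letter} of $E$.

We complete the quiver in two stages. All the vertices created are new.
\begin{enumerate}[1.]
\item For each left node $y$ with label $\alpha$, add an arrow $\hat y$ ending at $o(\alpha)$. For each right node $z$ with label $\beta$, add an arrow $\hat z$ starting at $t(\beta)$.
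\item Let $E$ be an edge with nodes $y$ and $z$, labelled $\alpha$ and $\beta$. Add a path $\lambda'_E$ of length $2$ ending at $o(\hat y)$. Add a path $\rho'_E$ starting at $t(\hat z)$, of length $3$ if $E$ has type I or II and of length $2$ if $E$ has type III.
\end{enumerate}
With this notation, and with $c$ the letter of $E$, put
\[
\lambda_E=\lambda'_E\,\hat y\,\alpha,\qquad\rho_E=\beta\,\hat z\,\rho'_E,\qquad
P_E=\begin{cases}\lambda_E\,\rho_E,&\text{for types I and II};\\ \lambda_E\,c\,\rho_E,&\text{for type III}.\end{cases}
\]
Then $|\lambda_E|=4$ and $|P_E|=9$. The vertex $o(P_E)$ is a source and $t(P_E)$ is a sink. Every path from $o(P_E)$ to $t(P_E)$ has the form $\lambda_E\,x\,\rho_E$, where $x$ is a word in $\Sigma$.

\subsection{The relations}

A path of length $8$ is {\sl exceptional} if, for some edge $E$ with letter $c$, it is one of the following:
\begin{enumerate}[(a)]
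\item the initial or the final subpath of length $8$ of $P_E$;
\item a path $\lambda_Ex$, where $E$ has type I or III and $x$ is a word that does not begin with $c$;
\item a path $x\rho_E$, where $E$ has type II or III and $x$ is a word that does not end with $c$.
\end{enumerate}
Let $A$ be the algebra whose relations are all the paths of length $8$ that are not exceptional, and let $J$ be its arrow ideal. Every exceptional path starts at some $o(P_E)$ or ends at some $t(P_E)$. So it can occur in a longer path only at the beginning or at the end.

\begin{lemma}\label{lem:A}
\begin{enumerate}[(i)]
\item We have $J^{10}=0$, and the nonzero paths of length $9$ are the $P_E$.
\item For $k\ge1$, the $2k$-chains are the paths of length $8k$ with no exceptional subpath, and the $(2k+1)$-chains are the paths of length $8k+1$ with no exceptional subpath.
\end{enumerate}
\end{lemma}

\begin{proof}
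(i) The middle subpath of length $8$ of a path of length $10$ is a relation. A path of length $9$ is nonzero exactly when both of its subpaths of length $8$ are exceptional. This holds for $P_E$ by (a).

Conversely, let $p$ be such a path. Its final subpath of length $8$ cannot start at a source, so $p$ ends at some $t(P_{E'})$. Its initial subpath of length $8$ cannot end at a sink, so it is of kind (b) or it is the initial subpath of some $P_E$. Kind (b) is impossible, since no arrow goes from $*$ to $t(P_{E'})$. The initial subpath of $P_E$ ends at an inner vertex of $\rho'_E$, which has only one outgoing arrow. Hence $p=P_E$.

(ii) A chain of degree at least two begins with a relation. On a path that begins with a relation, $f(x)=x+8$ whenever $f(x)$ is finite. Starting from $x_0=0$, we therefore have $x_{2k}=8k$ and $x_{2k+1}=8k+1$ as long as these terms are finite. Such a path is a chain exactly when it has one of these lengths and also ends with a relation. Its other subpaths of length $8$ are automatically relations.
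\end{proof}

By (ii), all chains of a given degree have the same length. So $C^n=\bigoplus_iC^n_i$, where $C^n_i$ is spanned by the pairs $(\gamma,p)$ with $|p|=i$, and
\[
\delta(C^{2k}_i)\subset C^{2k+1}_{i+1},\qquad\delta(C^{2k+1}_i)\subset C^{2k+2}_{i+7}.
\]
This gives a decomposition $\HH^n(A)=\bigoplus_{i=0}^9\HH^n_i(A)$. We have $C^*_9=C^*(A,J^9)$, and $\delta$ vanishes on this subcomplex. Thus $\HH^n_9(A)$ is the image of $H^n(A,J^9)$ in $\HH^n(A)$.

\subsection{The top summand}

\begin{theorem}\label{thm:universal}
For every $k\ge1$, the dual of $\HH^{2k+2}_9(A)$ is isomorphic to $V_{8k-1}$, and $\HH^{2k+3}_9(A)=0$.
\end{theorem}

\begin{proof}
We begin with the odd degree. Let $(\gamma,P_E)$ be a pair in $C^{2k+3}_9$. Deleting the last arrow of both paths gives a pair in $C^{2k+2}_8$. It starts at a source and ends at a vertex with only one outgoing arrow. By \eqref{eq:delta} its differential is $-(\gamma,P_E)$. Hence $\HH^{2k+3}_9(A)=0$.

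Now put $n=8k-1$. The group $\HH^{2k+2}_9(A)$ is the cokernel of
\[
\delta:C^{2k+1}_2\longrightarrow C^{2k+2}_9 .
\]
We describe the target, then the faces, and finally the dual of the cokernel.

\medskip
\noindent{\sl The target.} Let $E$ be an edge with letter $c$. By Lemma \ref{lem:A}, a path $\lambda_Ex\rho_E$ of length $8k+8$ is a chain exactly when $x$ begins with $c$ (type I), ends with $c$ (type II), or does both (type III). We have $|x|=n$ for types I and II, and $|x|=n+1$ for type III. So $C^{2k+2}_9$ has a basis of pairs $\langle E,u\rangle$, indexed by the edges $E$ and the words $u\in\Sigma^n$ that begin with the letter $c$ of $E$:
\[
\langle E,u\rangle=
\begin{cases}
(\lambda_E\,u\,\rho_E,\ P_E),&\text{for type I};\\
(\lambda_E\,(\sigma u)\,\rho_E,\ P_E),&\text{for type II};\\
(\lambda_E\,uc\,\rho_E,\ P_E),&\text{for type III}.
\end{cases}
\]

\medskip
\noindent{\sl The faces.} A face is obtained by deleting a common initial subpath and a common final subpath, of total length $7$, from the two members of the pair. For types I and II the longest common initial and final subpaths are $\lambda_E$ and $\rho_E$. For type III they are $\lambda_Ec$ and $c\rho_E$.

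Let $E$ have nodes $y$ and $z$, with labels $\alpha$ and $\beta$. For $x\in\Sigma^n$ write
\[
L(y,x)=(\hat y\alpha x,\ \hat y\alpha),\quad
M(\alpha\beta,x)=(\alpha x\beta,\ \alpha\beta),\quad
R(z,x)=(x\beta\hat z,\ \beta\hat z).
\]
The faces of $\langle E,u\rangle$ are then
\[
\begin{array}{ll}
L(y,u),\ \ M(\alpha\beta,u),\ \ R(z,u)&\text{for type I},\\[1mm]
L(y,\sigma u),\ \ M(\alpha\beta,\sigma u),\ \ R(z,\sigma u)&\text{for type II},\\[1mm]
L(y,u),\ \ (\alpha_0uc,\alpha_0c),\ \ (uc\beta_0,c\beta_0),\ \ R(z,\sigma u)&\text{for type III}.
\end{array}
\]

\medskip
\noindent{\sl The dual of the cokernel.} It consists of the families of scalars $\xi(E,u)$ such that, for every pair in $C^{2k+1}_2$, the sum of the $\xi(E,u)$ over all $\langle E,u\rangle$ having that pair as a face is zero.

Consider first the faces $L$ and $R$. Each involves one node, and so only the two edges $E,E'$ at that node. If the node lies on $W$, then both $\langle E,u\rangle$ and $\langle E',u\rangle$ have the face at that node with word $u$. If it lies on $W'$, both have the face with word $\sigma u$. This includes the nodes on edges of type III, whose left node lies on $W$ and whose right node lies on $W'$. The corresponding equations are therefore
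\[
\xi(E,u)+\xi(E',u)=0
\]
for all adjacent edges $E$ and $E'$. They say precisely that there is a function $v=(v_1,\dots,v_d):\Sigma^n\to\kk^d$, necessarily unique, such that
\[
\xi(E,u)=\varepsilon(E)\,v_a(u)\qquad\text{for }E\text{ in }G_{u_1,a}.
\]

The equations at the faces $(\alpha_0uc,\alpha_0c)$ and $(uc\beta_0,c\beta_0)$ now hold automatically, because the two edges of type III in each polygon have opposite signs.

Finally fix $x\in\Sigma^n$. The faces $M(\alpha\beta,x)$ occur in the pairs $\langle E,x\rangle$ of type I and in the pairs $\langle E,\sigma^{-1}x\rangle$ of type II. The word $\sigma^{-1}x$ begins with $x_n$. By the choice of the walks, the equations at these faces say that all coefficients of
\[
\sum_{a=1}^dv_a(x)\,\omega(S^a_{x_1})-\sum_{a=1}^dv_a(\sigma^{-1}x)\,\omega(T^a_{x_n})
\]
vanish. Since the $\omega_b$ are linearly independent, this means that
\[
S_{x_1}v(x)=T_{x_n}v(\sigma^{-1}x).
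\]
As $x$ ranges over $\Sigma^n$, these are the equations \eqref{eq:V} defining $V_n$.
\end{proof}

\subsection{Removing the other summands}

We do not compute the summands $\HH^n_i(A)$ with $i<9$. Instead we cancel them against the cohomology of a second algebra.

\begin{proposition}\label{prop:difference}
From the cyclic linear system one can construct monomial algebras $A'$ and $A''$ such that
\[
\dim\HH^n(A')-\dim\HH^n(A'')=\dim V_{8k-1}
\]
whenever $n\ge4$ and $n\in\{2k+1,2k+2\}$.
\end{proposition}

\begin{proof}
Let $\bar A=A/J^9$. It is the monomial algebra obtained by adding the $P_E$ to the relations. Each $P_E$ goes from a source to a sink, so it is not a proper subpath of any path. Hence $A$ and $\bar A$ have the same $n$-chains for all $n\ge3$, and $H^n(A,\bar A)\simeq\HH^n(\bar A)$ for $n\ge4$.

Put $\kappa_n=\dim C^n_9=\dim H^n(A,J^9)$ and $\tau_n=\dim\HH^n_9(A)$. The long exact sequence of $0\to J^9\to A\to\bar A\to0$ gives
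\begin{equation}\label{eq:les}
\dim\HH^n(A)+\kappa_{n+1}-\dim\HH^n(\bar A)=\tau_n+\tau_{n+1}\qquad(n\ge4).
\end{equation}
By Theorem \ref{thm:universal}, the right side is $\dim V_{8k-1}$ for $n\in\{2k+1,2k+2\}$.

Let $q=|\Sigma|$ and let $r$ be the total number of edges of the polygons. Counting the chains $\lambda_Ex\rho_E$ as in the previous proof, we find
\[
\kappa_{2k+2}=rq^{8k-2},\qquad\kappa_{2k+3}=rq^{8k-1}\qquad(k\ge1).
\]
Consider the quiver with vertices $1,\dots,5$ and the following arrows: single arrows $1\to2$, $2\to3$ and $3\to4$, then $q^8$ arrows $3\to2$, $rq^6$ arrows $3\to5$, and $rq^7$ arrows $4\to5$. For $n\ge3$ it has exactly $\kappa_{n+1}$ paths of length $n$ from $1$ to $5$. Let $B$ be its radical square zero algebra, and let $B^+$ be the radical square zero algebra obtained by adding an arrow $\eta:1\to5$.

The $n$-chains of these two algebras are all the paths of length $n$. For $n\ge2$, the space $C^n(B^+,B^+)$ is therefore the direct sum of $C^n(B,B)$ and the span of the pairs $(\gamma,\eta)$. Since $1$ is a source and $5$ is a sink, the new pairs are cocycles, and they do not occur in the differential of any pair of positive degree. Thus
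\[
\dim\HH^n(B^+)=\dim\HH^n(B)+\kappa_{n+1}\qquad(n\ge4).
\]
Hochschild cohomology is additive on products of algebras. By \eqref{eq:les} we may take $A'=A\times B^+$ and $A''=\bar A\times B$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A transcendental Poincar\'e series}

\begin{corollary}\label{cor:trans}
Let $\Delta$ be as in \S\ref{sec:necklace}, and assume that its adjacency matrix has spectral radius greater than one. Then $H_{A_\Delta}(t)$ is not D-finite, and in particular it is not algebraic.
\end{corollary}

\begin{proof}
Algebraic series are D-finite, and D-finiteness is preserved by differentiation and by passing to the coefficients along an arithmetic progression \cite[\S6.4]{St}. By Theorem \ref{thm:necklace} it is enough to show that
\[
F(z)=\sum_{m\ge1}m\,N_\Delta(m)\,z^m
\]
is not D-finite.

Let $\mu$ run over the eigenvalues of the adjacency matrix, with multiplicity. Burnside's lemma gives $mN_\Delta(m)=\sum_{d\mid m}\varphi(d)\sum_\mu\mu^{m/d}$. Hence
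\[
F(z)=\sum_{d\ge1}\sum_\mu\varphi(d)\,\frac{\mu z^d}{1-\mu z^d}.
\]
The right side converges to a meromorphic function on the open unit disc. If the term indexed by $(d,\mu)$ has a pole at $z_0$, its residue there is $-z_0\,\varphi(d)/d$. So poles of different terms never cancel. In particular, if $\mu_0>1$ is the spectral radius, then $F$ has a pole at $\mu_0^{-1/d}$ for every $d\ge1$. A D-finite function has only finitely many singularities, so $F$ is not D-finite.
\end{proof}

Take for $\Delta$ the quiver with one vertex and two loops, labelled by $c=c'=0$ and $c=c'=1$. Then $A_\Delta$ has $37$ vertices, $38$ arrows and $22$ relations, and
\[
N_\Delta(m)=2,\ 3,\ 4,\ 6,\ 8,\ 14,\ 20,\ 36,\ \dots
\]
is the number of binary necklaces of length $m$. This is the algebra of the introduction.

\subsection{The comparison problem}

Post's correspondence problem asks, given pairs $(U_i,U'_i)$, $1\le i\le h$, of nonempty words in $\{1,2\}$, whether
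\begin{equation}\label{eq:post}
U_{i_1}\dots U_{i_l}=U'_{i_1}\dots U'_{i_l}
\end{equation}
for some nonempty sequence $i_1,\dots,i_l$. It is undecidable \cite{Po}.

\begin{theorem}\label{thm:undecidable}
Let $\kk$ have characteristic zero. No algorithm decides, given the quivers and relations of two monomial algebras, whether they have the same series $H(t)$.
\end{theorem}

\begin{proof}
For a word $U$ in $\{1,2\}$, let $\val U$ be the integer with base $3$ expansion $U$. The map $\val$ is injective, and $\val(UU')=3^{|U'|}\val U+\val U'$.

Given an instance of Post's problem, let $\Sigma$ consist of the letters $i$ and the {\sl marked} letters $\bar\imath$, for $1\le i\le h$. Define a cyclic linear system of size $3\times3$ by
\begin{align*}
S_i(a,b,b')&=(a,b,b'),\\
T_i(a,b,b')&=2\,\bigl(a,\ 3^{|U_i|}b+a\val U_i,\ 3^{|U'_i|}b'+a\val U'_i\bigr),\\
S_{\bar\imath}(a,b,b')&=(a,b,b),\\
T_{\bar\imath}(a,b,b')&=b'\,(1,\ \val U_i,\ \val U'_i).
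\end{align*}
The space $V_n$ is a direct sum over the $\sigma$-orbits in $\Sigma^n$. The summand for an orbit consists of the ways of placing a vector on each letter of the corresponding primitive cyclic word, so that $T$ applied at each letter equals $S$ applied at the next one.

Suppose that the cyclic word has no marked letter. Then each vector is fixed by a nonempty product of the $T_i$. Such a product is triangular with diagonal entries at least $2$, so the summand is zero.

Otherwise, cut the cyclic word into blocks $\bar\imath_1i_2\dots i_l$, each having a single marked letter. Let $b'$ be the third coordinate of the vector at the marked letter of a block. It determines the vectors at the other letters of the block, and $T$ applied at the last letter gives
\[
2^{l-1}b'\,\bigl(1,\ \val(U_{i_1}\dots U_{i_l}),\ \val(U'_{i_1}\dots U'_{i_l})\bigr).
\]
The equation at the next marked letter requires the last two entries to be equal. It then determines the first two coordinates of the vector at that letter and leaves the third one free. So the dimension of the summand is the number of blocks that satisfy \eqref{eq:post}.

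Any block can be completed to a word of length $8k-1$, for some $k\ge1$, by appending marked letters. Therefore the instance has no solution if and only if $V_{8k-1}=0$ for all $k\ge1$. By Proposition \ref{prop:difference}, this happens if and only if $\dim\HH^n(A')=\dim\HH^n(A'')$ for all $n\ge4$.

It remains to adjust the degrees $n\le3$, in which the dimensions can be computed from Bardzell's complex. For $1\le j\le3$, take the radical square zero algebra of a path of length $j$ together with one parallel arrow. Its cohomology vanishes above degree $j$. It has dimension one in degree $j$ if $j=2,3$. For $j=1$ we use instead the path algebra of a square whose vertices are alternately sources and sinks, which has $H(t)=1+t$. For $j=0$ we use $\kk$. Multiplying $A'$ or $A''$ by suitable numbers of copies of these algebras, for $j=3,2,1,0$ in turn, we make the dimensions agree in degrees at most $3$ without changing the higher ones. The two resulting algebras have the same series exactly when the instance has no solution.
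\end{proof}

\subsection{Dependence on the characteristic}

\begin{corollary}
There is a quiver with monomial relations such that, for every prime $p$, the series $H_A(t)$ over $\mathbb F_p$ is different from the series over $\mathbb Q$.
\end{corollary}

\begin{proof}
Take $\Sigma=\{1,2,3\}$, $d=e=1$, $S_c=1$ and $T_c=c$, and let $A$ be the algebra of \S\ref{sec:systems}. An orbit of words contributes one dimension to $V_n$ if the product of the letters of its primitive cyclic word equals $1$ in $\kk$, and nothing otherwise. Over $\mathbb Q$ only the word $1\dots1$ contributes.

For $p=2$, the primitive word of length $7$ with one letter $3$ and six letters $1$ contributes as well. For odd $p$, so does a word of length $8k-1\ge p$ consisting of $p-1$ letters $2$ followed by letters $1$. By Theorem \ref{thm:universal}, some $\HH^{2k+2}_9(A)$ is larger over $\mathbb F_p$ than over $\mathbb Q$. The complex $C^*$ and its decomposition are defined over $\Z$, so no other summand $\HH^{2k+2}_i(A)$ is smaller over $\mathbb F_p$.
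\end{proof}

\begin{remark}
Theorem \ref{thm:undecidable} concerns the comparison of two algebras. It does not show that the vanishing of $\HH^n(A)$ for all large $n$, or the rationality of $H_A(t)$, is undecidable for a single monomial algebra $A$. We leave these two questions open.
\end{remark}

\end{document}
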